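\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cAb}{\bar{\mathcal{A}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cDb}{\bar{\mathcal{D}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\pd}{\partial}
\newcommand{\ze}{\zeta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\ph}{\hat{\psi}}

\begin{document}
\title[Commutative algebras of Dixmier type]{The classification of commutative subalgebras of the Weyl algebra of Dixmier type}
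\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Krall--Laguerre operators form rank two commutative subalgebras of the Weyl algebra with rational spectral curves. Dixmier found such a subalgebra with an elliptic spectral curve in 1968, and Mironov later found examples of every genus. The leading forms of their operators are powers of $\xi^2-x^3$. We classify all rank two commutative subalgebras with this property, with no bound on the orders or on the genus. Up to automorphisms, the maximal ones are the stabilizers of lattices in an explicit module of Laurent series. Their orbits are parametrized, modulo a group of order five, by affine spaces of dimension $|\la|+1$, one for each partition $\la$. We determine the spectral curves in terms of the tau function of the first Painlev\'e equation, and show that a generic curve of genus $g$ in this family arises from as many lattices as there are involutions of $g$ letters.
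\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{se1}

The problem of finding all orthogonal polynomials that are eigenfunctions of a differential operator was solved for order two by Bochner \cite{Bo} in 1929, and raised for arbitrary order by H.~L.~Krall \cite{Kr} in 1938. Its non-classical solutions come with whole commutative algebras of operators. In the Laguerre case these were constructed by Gr\"unbaum, Haine and Horozov \cite{GHH} and made explicit by Iliev \cite{I}. Starting from $k$ polynomials of $n$ with Casorati determinant $\tau(n)$, Iliev attached an operator to every polynomial $h(n)$ such that $\tau(n-1)$ divides $h(n)-h(n-1)$, and proved that for generic parameters there are no others. Krall's problem itself has now been settled by Castillo and Shapiro \cite{CS}.

The Krall--Laguerre algebras are commutative subalgebras of the Weyl algebra $A_1=\C[x][\pd]$, $\pd=d/dx$. Their rank, that is, the greatest common divisor of the orders, is two. Their spectral curves are rational, because the eigenvalues are polynomials of $n$. If we keep polynomial coefficients but no longer ask for polynomial eigenfunctions, we arrive at the problem of describing the commutative subalgebras of $A_1$ and their orbits under its automorphisms, see \cite{Mo,MZ}. Krichever's classification \cite{K} of commuting operators does not tell which spectral data give polynomial coefficients. The work closest to ours is of two kinds.
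\begin{itemize}
\item[{[i]}] Genus one. The first example is due to Dixmier \cite{D}. Krichever and Novikov \cite{KN} found all rank two operators with a smooth elliptic spectral curve, Grinevich \cite{G} determined when their coefficients are rational, and Mironov and Zheglov \cite{MZ} found infinitely many orbits with polynomial coefficients.
\item[{[ii]}] Higher genus. Mironov \cite{M} proved that for every $\gamma\in\N$ the operator
\begin{equation}\label{1.1}
(\pd^2-x^3-tx-c)^2-\gamma(\gamma+1)x
\end{equation}
commutes with an operator of order $4\gamma+2$. The case $\gamma=1$ is Dixmier's. Further hyperelliptic families were constructed in \cite{DM,Mo,O}.
\end{itemize}
We know of no converse theorem for a class of subalgebras that contains those in [ii].

The purpose of this paper is to prove one. Give $x$ and $\pd$ the weights $2$ and $3$. We say that a commutative subalgebra is of {\em Dixmier type} if it has rank two and the leading forms of its elements are powers of $\xi^2-x^3$, up to constant factors. We classify these algebras completely. Other leading forms are not treated here, and the general problem remains open.

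The answer is as follows. For $t\in\C$, let $A_1$ act on the formal expressions
$$f(\ze)\,x^{-3/4}\exp\bigl(-\tfrac25x^{5/2}-tx^{1/2}\bigr),\qquad \ze=x^{-1/2},\quad f\in\C((\ze)).$$
Call $\La\subset\C((\ze))$ a lattice if, for some $k$, it is cut out of $\ze^{-k}\C[[\ze]]$ by $k$ independent linear conditions on finitely many coefficients. The lattices form cells $\C^{|\la|}$ indexed by the partitions $\la$. We prove that
\begin{equation}\label{1.2}
\cDb(t,\La)=\{B\in A_1: B\La\subset\La\}
\end{equation}
is always a maximal commutative subalgebra of Dixmier type (Theorem \ref{th5.1}). Conversely, an automorphism of $A_1$ carries any algebra of Dixmier type into one of these (Theorem \ref{th6.1}). Two algebras \eqref{1.2} lie in the same orbit only if they differ by a scaling of order five (Theorem \ref{th6.2}).

As in \cite{I}, the eigenvalues are governed by a $k\times k$ determinant. Its zero set is a curve of arithmetic genus $g=|\la|$ in the space of solutions of the equation $q''=6q^2+2t$, given by $P(d/dt)\tau=0$, where $\tau$ is the tau function and $P$ is monic of degree $g$. The algebra $\cAb$ of eigenvalues lies between the affine ring $\cA$ of this curve and its normalization, and generically $\cA=\cAb$. Every $P$ occurs for every partition of $g$, and we count how often (Theorem \ref{th5.3}).

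Several ideas come from elsewhere. The Lax pair is that of Jimbo and Miwa \cite{JM}, identity \eqref{3.5} goes back to Suleimanov \cite{S}, and the surface $Y$ below is Okamoto's space of initial conditions \cite{Ok}. Subspaces of Laurent series stable under $A_1$ were introduced by Kac and Schwarz \cite{KS}. The passage from bundles to commuting operators follows Drinfeld \cite{Dr} and Krichever \cite{K}. The shape of the answer is modelled on Wilson's classification of rank one bispectral algebras \cite{W}. Our curves are degenerate Du Val curves \cite{ABFS}, and their equation is analogous to that of the elliptic Calogero--Moser curves in \cite{DP}. We were also guided by Rains's derived equivalences between commutative and noncommutative surfaces \cite{R}, although we do not use them.

Section \ref{se2} introduces the lattices, and Section \ref{se3} contains what we need about the Painlev\'e equation. We construct the operators in Section \ref{se4} and identify them with \eqref{1.2} in Section \ref{se5}. The converse is proved in Section \ref{se6}. The last section gives three examples, one of which is a converse to Mironov's theorem.

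\section{Laurent series and lattices}\label{se2}

The {\em leading form} of a nonzero $B\in A_1$ is the sum of its terms of highest weight, with $\pd$ replaced by a commuting variable $\xi$.

\begin{Definition}\label{de2.1}
A commutative subalgebra $\cD\subset A_1$ containing $\C$ is of {\em Dixmier type} if every nonzero element has a leading form $c(\xi^2-x^3)^n$, and the integers $n$ that occur have greatest common divisor $1$.
\end{Definition}

The leading forms of commuting operators have zero Poisson bracket, and $\xi^2-x^3$ is irreducible. So it is enough to require that $\cD$ has rank two and contains one nonconstant operator with such a leading form. The notion is invariant under the group $G$ of automorphisms
$$x\mapsto x+a,\qquad \pd\mapsto\pd+bx+c\qquad(a,b,c\in\C).$$

Fix $t\in\C$. The action on $\C((\ze))$ described in the introduction is
\begin{equation}\label{2.1}
x=\ze^{-2},\qquad \pd=-\ze^{-3}-\frac t2\ze-\frac34\ze^2-\frac12\ze^3\frac{d}{d\ze}.
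\end{equation}
We use the same formulas on $\F((\ze))$ for any field $\F\supset\C$. We write $f=\sum f_m\ze^m$, and call the least $m$ with $f_m\neq0$ the {\em valuation} of $f$. A direct computation gives
\begin{equation}\label{2.2}
H:=\pd^2-x^3-tx=\frac{d}{d\ze}+N,\qquad\text{where } N\ze^m\in\ze^{m+2}\C[t,\ze].
\end{equation}

For a subspace $V$ let $S(V)$ be the set of valuations of its nonzero elements. Let $\La\subset\ze^{-k}\C[[\ze]]$ be a lattice, $k\geq1$. Exactly $k$ integers $n_1>\dots>n_k\geq-k$ are missing from $S(\La)$, and the conditions defining $\La$ can be written uniquely as
\begin{equation}\label{2.3}
\ell_i(f)=f_{n_i}+\sum_{m\in S(\La),\ m<n_i}\beta_{i,m}f_m=0,\qquad i=1,\dots,k.
\end{equation}
The numbers $\la_i=n_i+i$ form a partition $\la$, which only acquires zero parts if $k$ is increased. The $\beta_{i,m}$ are $|\la|$ free parameters, and the differences $n_i-m$ are the hook lengths of $\la$. The empty partition corresponds to $\C[[\ze]]$. We write $\La_\F$ for the solutions of \eqref{2.3} in $\ze^{-k}\F[[\ze]]$.

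Put $X_d=x^{d/2}$ for even $d\geq0$ and $X_d=x^{(d-3)/2}\pd$ for odd $d\geq3$. There is no $X_1$. The products $X_dH^j$ form a basis of $A_1$, as their leading forms show. The {\em level} of $B=\sum c_{d,j}X_dH^j\neq 0$ is the largest $n=d+j$ with $c_{d,j}\neq0$. By \eqref{2.1} and \eqref{2.2},
\begin{equation}\label{2.4}
\begin{split}
B\ze^m&=p_B(m)\ze^{m-n}+\text{higher powers of }\ze,\\
p_B(m)&=\sum_{d+j=n}(-1)^dc_{d,j}\,m(m-1)\cdots(m-j+1),
\end{split}
\end{equation}
and $p_B$ is a nonzero polynomial of degree at most $n$.

\begin{Lemma}\label{le2.2}
Let $B$ have level $n\geq1$, and let $V\subset\ze^{-k}\C[[\ze]]$ be a subspace with $BV\subset V$. Then $V$ is contained in a lattice. If $V$ is itself a lattice, then $B$ has leading form $c(\xi^2-x^3)^n$, the roots $m_1,\dots,m_n$ of $p_B$ are integers, and $S(V)=\bigcup_i(m_i+n\N_0)$.
\end{Lemma}
\begin{proof}
If a residue class modulo $n$ meets $S(V)$, then by \eqref{2.4} its least element in $S(V)$ is a root of $p_B$. Suppose that all classes meet $S(V)$, and let $m_1,\dots,m_n$ be these least elements. Then $\deg p_B=n$, so $c_{0,n}\neq0$. Every other term of $B$ has weight $d+6j<6n$, which gives the leading form. Since there is no term with $d=1$, we have
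$$m_1+\dots+m_n=0+1+\dots+(n-1).$$
Hence, for large $k$, exactly $k$ integers $\geq-k$ are missing from the set $\bigcup(m_i+n\N_0)$, which contains $S(V)$. If $V$ is a lattice, the two sets must be equal.

If some class does not meet $S(V)$, infinitely many integers $\geq-k$ are missing from $S(V)$. So in all cases at least $k$ are missing when $k$ is large. For each missing integer $\nu$, some condition $f_\nu+\sum_{m<\nu}\beta_mf_m=0$ holds on $V$. Any $k$ of these conditions define a lattice containing $V$.
\end{proof}

In particular, the nonzero elements of every algebra \eqref{1.2} have leading forms $c(\xi^2-x^3)^n$. Subtracting powers of $H$, we find that $\cDb(t,\C[[\ze]])=\C[H]$, and that $\C[H]$ is the centralizer of $H$.

\section{The first Painlev\'e equation}\label{se3}

\subsection{The linear problem}
Let $h=p^2-q^3-tq$ and consider the equation
\begin{equation}\label{3.1}
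(x-q)(H-h)\psi=(\pd-p)\psi.
\end{equation}
With $\phi=(H-h)\psi$, it is equivalent to the system
\begin{equation}\label{3.2}
\pd\begin{bmatrix}\psi\\ \phi\end{bmatrix}=\mathbf A\begin{bmatrix}\psi\\ \phi\end{bmatrix},\qquad
\mathbf A=\begin{bmatrix}p&x-q\\ x^2+qx+q^2+t&-p\end{bmatrix}.
\end{equation}
Let $D=2p\,\pd_q+(3q^2+t)\pd_p+\pd_t$ be the vector field of the equation $q''=6q^2+2t$, so that $Dh=-q$. Define $F_0=1$ and $F_{n+1}=(D+h)F_n$. Thus
$$F_1=h,\qquad F_2=h^2-q,\qquad F_3=h^3-3hq-2p.$$
Along a solution $q(t)$ we have $F_n=\tau^{(n)}/\tau$, where $\tau'/\tau=h$. For a polynomial $P(z)=\sum c_jz^j$ we put $F_P=\sum c_jF_j$.

\begin{Lemma}\label{le3.1}
Over any field containing $q$ and $p$, the Laurent series solving \eqref{3.1} are the multiples of one series
\begin{equation}\label{3.3}
\psi=\sum_{n\geq0}a_n\ze^{n-1},\qquad a_0=1,\quad a_1=h.
\end{equation}
Moreover $n!\,a_n-F_n$ is a $\C[t]$-linear combination of $F_0,\dots,F_{n-1}$.
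\end{Lemma}
\begin{proof}
After multiplication by $\ze^2$, equation \eqref{3.1} reads $(d/d\ze+\ze^{-1}-h+N')\psi=0$, where $N'$ raises valuations. So a nonzero solution has valuation $-1$, and its coefficients are determined recursively by $a_0$, with $a_1=ha_0$. They are polynomials in $q,p,t$ when $a_0=1$.

Now let $t$ vary, and let $D$ act on the coefficients of series. By \eqref{2.1}, the operator $\tilde D=D-\ze^{-1}$ commutes with $x$ and $\pd$. One checks that
\begin{equation}\label{3.4}
D\mathbf A-\frac{d\mathbf B}{dx}+[\mathbf A,\mathbf B]=0\qquad\text{for }\mathbf B=\begin{bmatrix}0&1\\ x+2q&0\end{bmatrix}.
\end{equation}
Therefore $\tilde D-\mathbf B$ maps solutions of \eqref{3.2} to solutions, and $\tilde D\psi-\phi$ solves \eqref{3.1}. Both $\tilde D\psi$ and $\phi$ begin with $-\ze^{-2}-h\ze^{-1}$, so this solution is zero:
\begin{equation}\label{3.5}
(D+h)\psi=(H+\ze^{-1})\psi.
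\end{equation}
By \eqref{2.2}, it follows that $(n+1)a_{n+1}-(D+h)a_n$ is a $\C[t]$-linear combination of $a_0,\dots,a_{n-2}$. Induction completes the proof.
\end{proof}

From now on $\psi$ denotes the series \eqref{3.3}, $\phi=(H-h)\psi=-\ze^{-2}+\cdots$, and $t$ is fixed.

\subsection{The surface and its curves}
Filter $\C[q,p]$ by giving $h,q,p$ the {\em degrees} $1,2,3$. The associated graded ring is $\C[h,q,p]/(p^2-q^3)=\C[h,r^2,r^3]$, where $q=r^2$ and $p=-r^3$. The corresponding compactification of the $(q,p)$-plane is the surface
$$Z:\quad p^2=q^3+tqe^4+he^5$$
in the weighted projective space $\mathbb P(1,1,2,3)$ with coordinates $e,h,q,p$. It is a del Pezzo surface of degree one. The boundary $Q_0=\{e=0\}$ is a cuspidal anticanonical curve parametrized by $(h:r)$. The only singular point of $Z$ is a rational double point at the cusp $r=0$. Put
$$s=-q/p,\qquad w=h-1/s,\qquad \kappa=qs^2.$$
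Near $Q_0$, away from the cusp, $s$ is a local equation of $Q_0$, and $sh$ restricts to the coordinate $h/r$ on $Q_0$. The equation of $Z$ gives $\kappa^2(1-\kappa)=t\kappa s^4+(sh)s^5$, so $\kappa=1+O(s^4)$ there.

Let $X$ be the blow-up of $Z$ at the point $h/r=1$ of $Q_0$. Let $E$ be the exceptional curve, $Q$ the proper transform of $Q_0$, and $Y=X\setminus Q$. Then $(s,w)$ are local coordinates along $E\setminus Q$. Near $E$, the function $s$ is a local equation of $Q+E$, and $w$ has only a simple pole along $Q$. We have $Q^2=0$, $Q\cdot E=1$, $E^2=-1$ and $K_X=-Q$, so by Riemann--Roch
\begin{equation}\label{3.6}
\chi(\cO(aQ+bE))=1+ab-b(b-1)/2.
\end{equation}

\begin{Lemma}\label{le3.2}
The polynomials $F_0,\dots,F_g$ form a basis of $H^0(X,\cO(gQ+E))$. If $P$ is monic of degree $g\geq1$, then the zero scheme $\Ga_P$ of the section $F_P$ is an integral curve of arithmetic genus $g$. It meets $Q$ transversally, and only at the point $\infty$ where $h/r=1-g$. For generic $P$ it is smooth.
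\end{Lemma}
\begin{proof}
The derivation $D$ raises degrees by at most one, and induces $h\mapsto-r^2$, $r\mapsto-r^2$ on the graded ring. By induction, $F_n$ has degree $n$ and top part
\begin{equation}\label{3.7}
(h-r)^{n-1}\bigl(h+(n-1)r\bigr).
\end{equation}
Near a general point of $E$ we have $Ds=3\kappa-2+ts^4/\kappa=1+O(s^4)$ and $Dw=(Ds-\kappa)/s^2=O(s^2)$. So $D$ is regular there, and for regular $f$ the function
$$(D+h)\frac fs=\frac{Df+wf}{s}+f\,\frac{1-Ds}{s^2}$$
has at most a simple pole along $E$. Thus $F_n\in H^0(\cO(nQ+E))$. The restriction of $\cO(nQ+E)$ to $Q$ has degree one, so it has a one-dimensional space of sections, spanned by $F_n$. The first statement follows by induction, and \eqref{3.7} gives $\Ga_P\cap Q$.

Next, $Y$ contains no complete curve. Indeed, such a curve would differ from $E$, and the top part of its equation in $\C[q,p]$ would vanish on $Q_0$ only at $h/r=1$. It would thus be a multiple of $(h-r)^n$ with $n\geq1$, which is not in $\C[h,r^2,r^3]$. So every component of $\Ga_P$ meets $Q$, and $\Ga_P\cdot Q=1$ shows that $\Ga_P$ is integral. Its genus follows from $\Ga_P^2=2g-1$ and $K_X\cdot\Ga_P=-1$. Finally, the sections $F_0$ and $F_1$ have no common zero on $Y$, so Bertini's theorem applies.
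\end{proof}

\subsection{The family of modules}
Let $W$ be the $\C(X)[x]$-span of $\psi$ and $\phi$. It is stable under $A_1$ by \eqref{3.2}. We shall use its elements
$$\eta=\pd\psi-x(H-w)\psi,\qquad \omega=x\psi+s\eta.$$
From \eqref{3.2} and \eqref{3.3} we obtain
\begin{equation}\label{3.8}
\eta=\Bigl(p-\frac xs\Bigr)\psi-q\phi,\qquad (H-w)\psi=\phi+\frac{\psi}{s}=-\frac s\kappa\,\omega,
\end{equation}
and $\omega=\kappa s^{-1}\ze^{-2}+\cdots$, $\eta=-s^{-1}\ze^{-3}+\cdots$.

Let $\cT$ be the sheaf on $X$ of Laurent series $f$ such that $f_m$ is a section of $\cO((m+1)Q+E)$ for every $m$. Let $\cG_k\subset W\cap\cT$ consist of the series of valuation at least $-k$. Let $\cM$ be the restriction of $W\cap\cT$ to $Y$. It is stable under $A_1$.

\begin{Lemma}\label{le3.3}
We have $\cG_1=\cO\psi$, and for $j\geq2$ the coefficient of $\ze^{-j}$ gives an isomorphism $\cG_j/\cG_{j-1}\cong\cO(E-(j-1)Q)$. The sheaf $\cM$ is locally free over $\cO_Y[x]$, with basis $\psi,\phi$ away from $E$ and basis $\psi,\eta$ near $E$.
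\end{Lemma}
\begin{proof}
Lemmas \ref{le3.1} and \ref{le3.2} show that $\psi\in\cT$. The elements of $W$ of valuation at least $-1$ are the multiples of $\psi$. Since $a_0$ generates $\cO(E)$ away from $E$, and $a_1=h$ generates $\cO(Q+E)$ along $E$, we get $\cG_1=\cO\psi$.

The operators $H$, $x$, $\pd$ map $\cT$ into its twists $\cT(Q)$, $\cT(2Q)$, $\cT(3Q)$. Away from $E$, the series $x^i\psi\in\cT(2iQ)$ and $x^i\phi\in\cT((2i+1)Q)$ have valuations $-2i-1$ and $-2i-2$, and leading coefficients $\pm1$. Near $E$, the series $x^i\omega\in\cT((2i+2)Q)$ and $x^i\eta\in\cT((2i+3)Q)$ have valuations $-2i-2$ and $-2i-3$, and their leading coefficients generate $\cO(Q+E)$. Multiplying by the indicated powers of a local equation of $Q$, we obtain local generators of $\cG_j/\cG_{j-1}$ for all $j\geq2$. Both statements follow.
\end{proof}

For a point $y\in Y(\F)$, the fibre of $\cM$ is thus identified with a submodule $W_y\subset\F((\ze))$, after multiplication by $s$ if $y\in E$. The fibre of $\cG_k$ is its part of valuation at least $-k$. If $y\notin E$, then $W_y$ is generated by the solution of \eqref{3.1} and has valuations $-1,-2,-3,\dots$. If $y\in E$, then by \eqref{3.8} it is generated by the solution of $Hf=wf$ and has valuations $0,-2,-3,\dots$. In both cases the solution is unique up to a factor. Hence
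\begin{equation}\label{3.9}
\text{every $\F\otimes A_1$-linear map $W_y\to\F((\ze))$ is multiplication by a scalar.}
\end{equation}

\section{The commutative algebras $\cA$ and $\cD$}\label{se4}

Let $\La$ be the lattice \eqref{2.3}, with partition $\la$, and put $g=|\la|$. Write $\psi_1,\psi_2,\psi_3,\psi_4,\dots$ for $\psi,-\phi,x\psi,-x\phi,\dots$, and define
\begin{equation}\label{4.1}
\tau_\La=\det\bigl(\ell_i(\psi_j)\bigr)_{1\leq i,j\leq k}\in\C[q,p].
\end{equation}
This is the determinant of the map of vector bundles
$$\ell=(\ell_1,\dots,\ell_k):\cG_k\longrightarrow\bigoplus_{i=1}^k\cO((n_i+1)Q+E).$$
We have $\sum(n_i+1)=g-\binom k2$. So Lemma \ref{le3.3} shows that $\tau_\La$ is a section of $\cO(gQ+E)$. Let $\Ga=\Ga_\La$ be its zero scheme. For $g=0$ this is $E$.

To find the top part of $\tau_\La$, give $\beta_{i,m}$ the degree $n_i-m$ and put
$$P_i(z)=\frac{z^{n_i+k}}{(n_i+k)!}+\sum_m\beta_{i,m}\frac{z^{m+k}}{(m+k)!}.$$
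By Lemma \ref{le3.1} and \eqref{3.7}, the coefficient of $\ze^m$ in $\psi_j$ has degree at most $m+j$, and its part of that degree reduces at $r=0$ to $h^{m+j}/(m+j)!$. Hence $\tau_\La$ has total degree at most $g$ in $\beta,h,q,p$, and its part of degree $g$ reduces at $r=0$ to the Wronskian
\begin{equation}\label{4.2}
\det\bigl(P_i^{(k-j)}(h)\bigr)_{1\leq i,j\leq k}.
\end{equation}
This has degree exactly $g$ in $h$, with a leading coefficient independent of $\beta$. Therefore, for $g\geq1$,
$$\Ga_\La=\Ga_P\quad\text{for a monic polynomial $P$ of degree $g$.}$$
By construction, for $y\in Y(\F)$,
\begin{equation}\label{4.3}
y\in\Ga_\La\iff W_y\cap\La_\F\neq0.
\end{equation}
Since $\Ga_\La$ is reduced, the intersection is one-dimensional at its generic point.

Assume now that $g\geq1$. Let $L$ be the cokernel of the transpose of $\ell$. The surface $X$ is smooth along $\Ga$, and $\Ga$ is integral, so $L$ is a torsion-free sheaf of rank one on $\Ga$. Lemma \ref{le3.3} and \eqref{3.6} give
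\begin{equation}\label{4.4}
\chi(L)=\Bigl(1-\sum_{j=1}^{k-1}j\Bigr)-\sum_{i=1}^k(n_i+1)=1-g.
\end{equation}
The quotient map $\cG_k^*\to L$ is a section $\ph$ of $\cG_k\otimes L$ annihilated by $\ell$. At the generic point $y$ of $\Ga$ it spans $W_y\cap\La_\F$, where $\F=\C(\Ga)$. Up to a factor, $\ph$ is therefore the determinant \eqref{4.1} with a suitable row replaced by $(\psi_1,\dots,\psi_k)$. We put
$$\cA=H^0(\Ga\setminus\infty,\cO),\qquad M=H^0(\Ga\setminus\infty,\cM\otimes L).$$
The actions of $\cA$ and $A_1$ on $M$ commute.

\begin{Theorem}\label{th4.1}
$M$ is a free $A_1$-module with generator $\ph$. Hence for every $f\in\cA$ there is a unique $B_f\in A_1$ such that
\begin{equation}\label{4.5}
B_f\ph=f\ph,
\end{equation}
and $\cD=\{B_f:f\in\cA\}$ is a commutative algebra isomorphic to $\cA$. If $f$ has a pole of order $n$ at $\infty$, then $B_f$ has order $2n$.
\end{Theorem}

The proof rests on a filtration at $\infty$. Extend $\cM$ to a rank two bundle $\cE$ on $\Ga\times\C$ by taking $\psi,\eta$ as a basis near $\infty$. At $\infty$ the function $s$ is a local parameter and $sw=-g$, so $1/w$ is a local parameter too. By \eqref{3.8},
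$$\pd\psi\equiv\eta\pmod{s\cE},\qquad \pd^2\psi\equiv w\psi\pmod{\cE}.$$
Trivialize $L$ at the smooth point $\infty$. Then every $m\in M$ has an expansion in the elements $w^j\psi$ and $w^j\pd\psi$, with coefficients in $\C[x]$ and $j$ bounded above. Give these elements the {\em heights} $2j$ and $2j+1$. The height and the leading coefficient of $m\neq0$ are those of its highest term. The second congruence shows that $\pd$ raises heights by exactly one and preserves leading coefficients.

\begin{Lemma}\label{le4.2}
No nonzero element of $M$ has negative height.
\end{Lemma}
\begin{proof}
Work over the field $\C(x)$. The quotient $\cE/\cO\psi$ is generated by $\phi$ away from $Q\cup E$, and by $\eta\equiv-\kappa s^{-2}\phi$ near $Q\cup E$. So it is the restriction of $\cO(2Q+2E)$, which has degree $2g$ on $\Ga$. By \eqref{4.4}, for large $n$ the sheaf $\cE\otimes L(n\infty)$ has exactly
$$2\chi(L)+2g+2n=2n+2$$
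independent sections. If $m\neq0$ had negative height, then $m,\pd m,\dots,\pd^{2n+2}m$ would have distinct heights not exceeding $2n+1$. They would be $2n+3$ independent sections.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th4.1}]
Near $\infty$, the bundle $\cG_k$ is spanned by some of the series $s^{2i}x^i\psi$ and $s^{2i+1}x^i\phi$, $i\geq0$. By \eqref{3.8} they all lie in $\cO\psi+s\cE$. Hence $\ph=c\psi+(\text{terms of negative height})$, where $c$ is a constant independent of $x$. Lemma \ref{le4.2} shows that $c\neq0$.

Thus $\pd^j\ph$ has height $j$ and leading coefficient $c$. These elements are independent over $\C[x]$. By subtracting a $\C[x]$-linear combination of them, we can reduce any $m\in M$ to an element of negative height, that is, to zero. So $M$ is free with generator $\ph$. The remaining statements follow, because $f\ph\in M$ has height $2n$ and $B_fB_{f'}\ph=ff'\ph$.
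\end{proof}

\begin{Remark}\label{re4.3}
Equation \eqref{4.5} is an identity in the module defined by \eqref{3.2}. It therefore remains true if the series $\psi$ is replaced by any analytic solution of \eqref{3.1}, with $(q,p)\in\Ga$. The determinant $\ph$ then gives the common eigenfunctions of $\cD$, just as the Casorati determinant of Laguerre polynomials does in \cite{I}.
\end{Remark}

\section{The commutative algebras $\cAb$ and $\cDb$}\label{se5}

We keep the notation of Section \ref{se4} and put $\cAb=\{f\in\F:fM\subset M\}$. Since $\cM$ is locally free, this is the ring of endomorphisms of $L$ over $\Ga\setminus\infty$. So $\cAb$ lies between $\cA$ and its normalization. It equals $\cA$ if $\Ga$ is smooth, and also if $k=1$, since then $L=\cO_\Ga$. Formula \eqref{4.5} defines $B_f$ for all $f\in\cAb$.

\begin{Theorem}\label{th5.1}
For every $t$ and every lattice $\La$, the algebra $\cDb(t,\La)$ is a maximal commutative subalgebra of $A_1$ of Dixmier type. If $g\geq1$, then $\cDb(t,\La)=\{B_f:f\in\cAb\}$.
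\end{Theorem}

For a series $f\in\F((\ze))$, let $V(f)\subset\C((\ze))$ be the space of series obtained by applying $\C$-linear functionals $\F\to\C$ to the coefficients of $f$. It does not change if $f$ is multiplied by a nonzero element of $\F$. We have $f\in\La_\F$ if and only if $V(f)\subset\La$. If $B\in A_1$ and $Bf\in\F f$, then $V(f)$ is stable under $B$.

\begin{Lemma}\label{le5.2}
Let $g\geq0$, let $y$ be the generic point of $\Ga_\La$, and let $f$ span $W_y\cap\La_\F$. Then $V(f)$ is $\ze$-adically dense in $\La$.
\end{Lemma}
\begin{proof}
Otherwise $V(f)$ lies in a closed hyperplane $\La'$ of $\La$. For large $m$, the space $\La'+\C\ze^{-m}$ is a lattice containing $V(f)$, and the size of its partition tends to infinity with $m$. By \eqref{4.3} its curve passes through $y$. This is impossible, since the curves are integral and have different arithmetic genera.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th5.1}]
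The case $g=0$ was settled in Section \ref{se2}. Let $g\geq1$, and regard $M$ as a submodule of $M\otimes_\cA\F=W_y$.

If $B\La\subset\La$, then $B\ph\in W_y\cap\La_\F$, so $B\ph=f\ph$ for some $f\in\F$. Then $fM=A_1B\ph\subset M$. Thus $f\in\cAb$ and $B=B_f$. Conversely, every $B_f$ preserves $V(\ph)$, and so preserves $\La$ by Lemma \ref{le5.2} and continuity.

The algebra $\cA$ contains functions with poles of all large orders at $\infty$. Together with Lemma \ref{le2.2}, this shows that $\cDb(t,\La)$ is of Dixmier type.

Finally, let $B$ commute with $\cD$. The map $B'\ph\mapsto B'B\ph$, $B'\in A_1$, is an endomorphism of $M$ which is linear over both $A_1$ and $\cA$. It extends to $W_y$, so by \eqref{3.9} it is multiplication by some $f\in\F$. Hence $f\in\cAb$ and $B=B_f$.
\end{proof}

We can also count the algebras that belong to a given curve. Let $d_\la$ be the number of standard Young tableaux of shape $\la$.

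\begin{Theorem}\label{th5.3}
Fix $t$ and a partition $\la$ of $g\geq1$. The map $\La\mapsto P$, from the cell of $\la$ to the monic polynomials of degree $g$, is finite and surjective of degree $d_\la$. For generic $P$, the number of lattices with $\Ga_\La=\Ga_P$ is the number of involutions in the symmetric group $S_g$, the identity included, and $\cDb(t,\La)\cong\cA$ for each of them.
\end{Theorem}
\begin{proof}
Write $P=z^g+c_1z^{g-1}+\dots+c_g$. The top part of $F_n$ reduces to $h^n$ at $r=0$. So $c_j$ is a polynomial of degree at most $j$ in the $\beta_{i,m}$, and its part of degree $j$ is the corresponding coefficient of the Wronskian \eqref{4.2}, made monic.

Suppose that all these parts vanish, so that the Wronskian is a multiple of $h^g$. Then the orders of vanishing at $0$ in the span of the $P_i$ have the same sum as the degrees. The span therefore has a basis of monomials, and $\beta=0$. It follows that the map is finite. By the weighted B\'ezout theorem its degree is $g!/\prod(n_i-m)$, which is $d_\la$ by the hook length formula. It remains to recall that $\sum_{|\la|=g}d_\la$ counts the involutions, and that $\Ga_P$ is smooth for generic $P$.
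\end{proof}

\section{The classification}\label{se6}

\begin{Theorem}\label{th6.1}
Every commutative subalgebra of $A_1$ of Dixmier type is contained in $\sigma(\cDb(t,\La))$ for some $\sigma\in G$, some $t\in\C$ and some lattice $\La$. Distinct triples $(\sigma,t,\La)$ give distinct algebras. Thus the maximal algebras of Dixmier type, modulo $G$, are in bijection with $\bigsqcup_\la\C^{|\la|+1}$.
\end{Theorem}

We use the formal theory of differential equations at $x=\infty$, see \cite[Chapter 3]{PS}. Over the field of Puiseux series in $1/x$ with coefficients in an algebraically closed field of characteristic zero, a differential module has a filtration with rank one quotients, $\pd e_j=u_je_j$. The series $u_j$, taken modulo $O(1/x)$, are invariants of the module, and we call them its {\em exponents}. Every monic operator factors as $\prod(\pd-u_j)$, and the $u_j$ are the exponents of its cyclic module. The module is canonically the direct sum of its parts belonging to distinct exponents.

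\begin{proof}[Proof of Theorem \ref{th6.1}]
Let $\cD$ be any algebra of Dixmier type, let $\F$ be its field of fractions, and put $U=A_1\otimes_\cD\F$.

{\em Step 1: $U$ is free of rank two over $\F[x]$.} Choose $B\in\cD$ with leading form $(\xi^2-x^3)^n$, $n\geq1$, and write $\beta$ for $B$ regarded as an element of $\F$. By Definition \ref{de2.1}, $\cD$ is free of rank $n$ over $\C[\beta]$. So $[\F:\C(\beta)]=n$ and $U=A_1\otimes_{\C[\beta]}\C(\beta)$. This is the cyclic module of the monic operator $B-\beta$ over $\C(\beta)[x][\pd]$. It contains $A_1$, and is free of rank $2n$ over $\C(\beta)[x]$. Hence it is finitely generated and torsion-free of rank two over $\F[x]$, and therefore free.

{\em Step 2: the exponents of $U$ are constant.} Over the algebraic closure of $\C(\beta)$, the cyclic module of $B-\beta$ is the direct sum of the $n$ conjugates of $U$, indexed by the embeddings $\iota$ of $\F$. The leading form of $B$ shows that all its exponents begin with $\pm x^{3/2}$. The pair of exponents of $U$ is Galois invariant, so it consists of a series
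$$u=-x^{3/2}+u_1x+u_2x^{1/2}+u_3+u_4x^{-1/2},\qquad u_i\in\F,$$
and its conjugate under $x^{1/2}\mapsto-x^{1/2}$.

Let $1\leq i\leq4$ and assume that $u_1,\dots,u_{i-1}\in\C$. Let $v$ be the sum of the terms of $u$ that precede $u_ix^\rho$, where $\rho=(3-i)/2$. Replace $\pd$ by $\pd+v$ in the factorization of $B-\beta$, and take the leading form for the weights $1$ and $\rho$ of $x$ and $\pd$. Leading forms multiply because $\rho>-1$, and we obtain
$$(-2x^{3/2})^n\prod_\iota\bigl(\xi-\iota(u_i)x^\rho\bigr).$$
This has positive weight, so the term $\beta$ does not contribute to it. Its coefficients are therefore in $\C$, and $u_i\in\C$.

An element of $G$ replaces $u(x)$ by $u(x+a)-bx-c$. So there is exactly one element after which $u=-x^{3/2}-\frac t2x^{-1/2}$ for some $t\in\C$. We assume from now on that it has been applied.

{\em Step 3: $U$ embeds in the module \eqref{2.1}.} The space $U\otimes_{\F[x]}\F((\ze))$ has a basis $e,\bar e$, interchanged by $\ze\mapsto-\ze$, with $\pd e=(u+\nu/x)e$ and $\nu\in\F$. A generator of $\bigwedge^2U$ has the form $\delta(\ze)\,e\wedge\bar e$ with $\delta$ odd. The operator $\pd$ multiplies it by $\delta^{-1}d\delta/dx+2\nu/x$, which must be a polynomial in $x$ and is therefore zero. So $\delta$ is a constant multiple of $\ze^{4\nu}$, and $4\nu$ is an odd integer. Multiplying $e$ by a power of $\ze$, we may assume that $\nu=-3/4$.

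Every element of $U$ has the form $f(\ze)e+f(-\ze)\bar e$. Sending it to $f$ identifies $U$ with an $A_1$-submodule of $\F((\ze))$ for the action \eqref{2.1}.

{\em Step 4: $U=W_y$ for some $y\in Y(\F)$.} A basis of $U$ over $\F[x]$ is also a basis of $\F((\ze))$ over $\F((\ze^2))$, so the valuations in $U$ are bounded above. Let $m_0$ and $m_1$ be the largest even and the largest odd one. Elements with these valuations form a basis over $\F[x]$, so $m_0+m_1$ is the valuation of $\delta$, which is $-3$. Also $|m_0-m_1|\leq3$, because $\pd$ lowers valuations by $3$. Thus $\{m_0,m_1\}$ is $\{0,-3\}$ or $\{-1,-2\}$.

In the first case, take $f\in U$ of valuation $0$. Then $Hf$ has valuation at least $0$, so $Hf=wf$ with $w\in\F$. Thus $U=W_y$ for the point of $E$ with coordinate $w$.

In the second case, take $f=\ze^{-1}+\cdots$ in $U$. Then $Hf=-\ze^{-2}+\cdots$, and $f,Hf$ is a basis. Expanding $\pd f=-\ze^{-4}+\cdots$ in this basis gives
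$$\pd f=(x-q)\tilde f+pf,\qquad \tilde f=(H-h)f,$$
for some $q,p,h\in\F$. Applying $\pd$ once more, we get
$$(x-q)(\pd\tilde f+p\tilde f)=(x^3+tx+h-p^2)f.$$
Since $\pd\tilde f\in U$, the last polynomial vanishes at $x=q$. So $h=p^2-q^3-tq$, and $U=W_y$ for $y=(q,p)$.

The point $y$ is not defined over $\C$. Otherwise the operator $B$, which is defined over $\C$, would have the transcendental eigenvalue $\beta$ on $\F\otimes_\C W_y$.

{\em Step 5: the lattice.} Let $f\in W_y$ be the image of $1\in A_1$. It is an eigenvector of every element of $\cD$, and no nonzero element of $A_1$ annihilates it. The space $V(f)$ is stable under $B$, so by Lemma \ref{le2.2} it lies in a lattice $\La$. By \eqref{4.3}, $y\in\Ga_\La$. As $y$ is not defined over $\C$, it lies over the generic point, and so $W_y\cap\La_\F=\F f$.

Hence $f$ is also an eigenvector of every element of $\cDb(t,\La)$. The commutator of such an element with an element of $\cD$ annihilates $f$, and is therefore zero. Theorem \ref{th5.1} now gives $\cD\subset\cDb(t,\La)$.

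{\em Step 6: uniqueness.} For $\cD=\cDb(t,\La)$, the module $U$ is isomorphic to $W_y$, where $y$ is the generic point of $\Ga_\La$, and $1$ corresponds to a generator $f$ of $W_y\cap\La_\F$. This follows from Theorems \ref{th4.1} and \ref{th5.1} if $g\geq1$, and is clear if $g=0$. So the exponents of $U$ are already normalized, and Step 2 recovers $\sigma$ and $t$ from $\sigma(\cD)$. By \eqref{3.9}, $f$ is determined by $\cD$ up to a factor in $\F$. By Lemma \ref{le5.2}, $\La$ is the closure of $V(f)$.
\end{proof}

It remains to pass from $G$ to the group of all automorphisms.

\begin{Theorem}\label{th6.2}
An automorphism $\alpha$ of $A_1$ which maps $\cDb(t,\La)$ onto $\cDb(t',\La')$ has the form $x\mapsto\epsilon x$, $\pd\mapsto\epsilon^{-1}\pd$, with $\epsilon^5=1$.
\end{Theorem}
\begin{proof}
By \eqref{2.4}, an operator of level $n$ acts on every $W_y$ with $\dim\operatorname{coker}-\dim\ker=n$. For a general maximal ideal $\mathfrak m$ of $\cDb(t,\La)$, the module $A_1/A_1\mathfrak m$ is some $W_y$. The same holds for $A_1/A_1\alpha(\mathfrak m)$, with $t'$ in place of $t$. Therefore $\alpha$ carries the level defined by $H=H_t$ to the level defined by $H_{t'}$. So $\alpha(H_t)=aH_{t'}+b$, and $\alpha(x)$ is a linear combination of $1$, $x$, $H_{t'}$ and $H_{t'}^2$.

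The adjoint action of $\alpha(x)$ is locally nilpotent. This excludes a leading form $c(\xi^2-x^3)^i$ with $i\geq1$, because no power of the Hamiltonian vector field $2\xi\,\pd_x+3x^2\,\pd_\xi$ annihilates $x$. Hence $\alpha(x)=\epsilon x+d$. From $[H_t,x]=2\pd$ we get $\alpha(\pd)=a\epsilon\pd$. Substituting in $H_t=\pd^2-x^3-tx$, we find $d=0$ and $a=\epsilon^3=\epsilon^{-2}$.
\end{proof}

These five scalings permute the algebras $\cDb(t,\La)$, by rescaling $t$ and $\ze$. So the orbits of maximal algebras of Dixmier type under all automorphisms of $A_1$ are the points of $\bigsqcup_\la\C^{|\la|+1}$ modulo this cyclic group. In particular, the partition $\la$ is an invariant of the orbit.

\section{Explicit examples}\label{se7}

\subsection{One condition}
Let $k=1$ and $\la=(g)$. Then $\ph=\psi$, $\cAb=\cA$, and $P$ is an arbitrary monic polynomial of degree $g$. So on every curve $F_P=0$ the solutions of \eqref{3.1} are common eigenfunctions of a maximal commutative algebra.

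Here $S(\La)=\{-1,0,1,\dots\}\setminus\{g-1\}$. Lemma \ref{le2.2} requires $S(\La)+n\subset S(\La)$ for an operator of level $n$, which excludes $1\leq n\leq g$. Since $\Ga$ has exactly $g$ gaps at $\infty$, the nonconstant operators have the orders $2g+2,2g+4,\dots$. This is the same list as for a Krall--Laguerre algebra with $\deg\tau=g$.

The operators can be computed from \eqref{3.2}, which gives
\begin{equation}\label{7.1}
(H-h)\psi=\phi,\qquad (H-h)\phi=(2x+q)\psi.
\end{equation}
For $g=1$ the curve is $h=c$, that is, $p^2=q^3+tq+c$. We recover Dixmier's operators
$$B_q=(H-c)^2-2x,\qquad B_p=(H-c)^3-3x(H-c)-3\pd.$$

\subsection{Genus two}
For $g=2$ the equation $F_P=0$ can be written as $q=u^2+a$, where $u=h+c$ and $a,c\in\C$ are arbitrary. The curve is
$$p^2=(u^2+a)^3+t(u^2+a)+u-c.$$
One of its points over $u=\infty$ lies on $E$, and the other is $\infty$. The function $f=4p+4u^3+6au$ is regular at the first and has a triple pole at the second. From \eqref{7.1} we obtain the operator of minimal order for $\la=(2)$:
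$$B_f=(H+c)^3-(6x-3a)(H+c).$$
Its centralizer has rank two and contains operators of orders $8$ and $10$. By Theorem \ref{th5.3}, exactly one other lattice gives the same polynomial $P$. It lies in the cell of $\la=(1,1)$.

\subsection{Operators of order four}
Let $B$ have leading form $(\xi^2-x^3)^2$, and suppose that it commutes with an operator whose order is congruent to $2$ modulo $4$. The two operators generate an algebra of Dixmier type. By Theorem \ref{th6.1} we may assume, after applying an element of $G$, that $B\in\cDb(t,\La)$. By Lemma \ref{le2.2}, $B$ has level two, so up to an additive constant
$$B=(H-c)^2-ax.$$
The roots of $p_B(m)=m(m-1)-a$ must be integers, so $a=\gamma(\gamma+1)$ with $\gamma\in\N_0$. Thus Mironov's operators \eqref{1.1}, with $\gamma=0$ allowed, are the only ones of this kind.

The roots of $p_B$ are $-\gamma$ and $\gamma+1$, so $\la=(\gamma,\gamma-1,\dots,1)$ and $g=\gamma(\gamma+1)/2$. For $\gamma\geq2$, the algebra $\cAb$ contains a function with a double pole at $\infty$, whereas by the first example $\cA$ does not. In this case $\cA\subsetneq\cAb$, and the hyperelliptic curve of \eqref{1.1} is birational to a singular curve $\Ga_P$.

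\end{document}
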